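\documentclass[a4paper,english,reqno,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\title{Sums of two PI-algebras and an effective form of K\k{e}pczyk's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
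An associative algebra that is a sum of two subalgebras with polynomial identities has a polynomial identity itself. This theorem of K\k{e}pczyk answered a question of Beidar and Mikhalev. Bounds for the degree of the resulting identity have been available only under additional assumptions on the two summands.

We give a bound in the general case. Over an arbitrary field, if both summands satisfy identities of degree \(d\), then their sum satisfies an identity whose degree is at most fourfold exponential in \(O(d^4\log d)\). The argument does not use K\k{e}pczyk's theorem or the structure theory of prime rings. For semiprime algebras the degree \(d^2\) is enough.
\end{abstract}

\section{Introduction}
Let \(F\) be a field of arbitrary characteristic and \(R\) be an associative \(F\)-algebra, not necessarily unital. Assume that
\[
R=A+B
\]
for two subalgebras \(A\) and \(B\). The sum does not have to be direct. Kegel \cite{Keg} proved that \(R\) is nilpotent if \(A\) and \(B\) are. Beidar and Mikhalev \cite{BM} asked whether \(R\) is a PI-algebra, i.e.\ satisfies a non-zero polynomial identity, if \(A\) and \(B\) are. After a series of partial results, see e.g.\ \cite{BG,FGL,KP98,KP01,Row76}, the question was answered affirmatively by K\k{e}pczyk \cite{Kep}. The statement fails for three summands \cite{Bok} and for graded identities \cite{FK}.

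The problem also has a quantitative side: given the degrees of the identities of \(A\) and \(B\), bound the degree of an identity of \(R\). A direct product argument shows that some bound exists, but gives no estimate for it. The following two examples describe the closest earlier results.

\begin{example}
Felzenszwalb, Giambruno and Leal \cite{FGL} considered the case when \(A\) and \(B\) satisfy identities of degree \(d\) and, in addition, \((AB)^k\subseteq A\) for some \(k\). They showed that \(R\) satisfies an identity of degree at most
\[
a^a+1,\qquad a=8e\,(kd(d-1)-1)^2(d-1)^2 .
\]
In positive characteristic Kaygorodov, Lopatin and Popov \cite{KLP} obtained a bound in terms of symmetric identities, assuming such an inclusion only for subalgebras of finite codimension in \(A\) and \(B\).
\end{example}

\begin{example}\label{ex:lower}
If \(A\) and \(B\) are commutative, then \(R\) satisfies \([x_1,x_2][x_3,x_4]=0\) by \cite{BG}. For arbitrary \(d_1,d_2\) there are sums in which \(A\) and \(B\) satisfy identities of degrees \(d_1\) and \(d_2\), while \(R\) has no identity of degree less than \(d_1d_2\); see \cite{KLP}.
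\end{example}

To our knowledge, no explicit upper bound valid for all pairs of PI-algebras has been given. The main result of this paper provides one.

\begin{maintheorem}\label{thm:A}
There is an absolute, effectively computable constant \(C\) with the following property. Let \(R=A+B\), where the subalgebras \(A\) and \(B\) satisfy non-zero polynomial identities of degree at most \(d\), \(d\ge2\). Then \(R\) satisfies a non-zero multilinear identity of degree at most
\[
\exp_4(Cd^4\log d),\qquad\text{where }\ \exp_4(x)\coloneqq 2^{2^{2^{2^{x}}}} .
\]
\end{maintheorem}

This is far above the lower bound of Example~\ref{ex:lower}, and we do not claim that it reflects the true order of growth. The difficulty lies in the radical, as the next statement shows.

\begin{mainproposition}\label{prop:B}
Let \(R=A+B\) be semiprime, where \(A\) and \(B\) satisfy identities of degrees \(d_1,d_2\ge2\). Then \(R\) satisfies the standard identity of degree \(d_1d_2\).
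\end{mainproposition}

Let us outline the proof of Theorem~\ref{thm:A}. The decomposition \(R=A+B\) is recorded by the tensors
\begin{equation}\label{eq:r}
r=\alpha\ot\beta-a\ot1-1\ot b\in A\ot B^{\mathrm{op}},\qquad\text{where }\ \alpha\beta=a+b .
\end{equation}
We substitute them into an identity of \(A\ot B^{\mathrm{op}}\), which exists by Regev's theorem \cite{Reg}. This yields an operator \(x\mapsto\sum_s a_sxa_s'\) of finite rank on a quotient of one of the summands. Such an operator forces this quotient to be non-prime. On the other hand, we show that primeness can fail at most \(d\) times in a row.

The natural setting for this argument is a prime algebra without PI one-sided ideals, with ranks taken over the extended centroid. Reductions to prime rings were used for this problem by K\k{e}pczyk and Puczy\l owski; see \cite{KP98,KP01} and the account in \cite{FK}. They rely on Zorn's lemma and give no control of degrees. We replace them with a calculus of congruences, in which an element \(u\) is negligible if \(uR\) has an identity of comparatively low degree. It is developed in Sections~\ref{sec:size} and~\ref{sec:cong}. Making only finitely many choices instead of fixing a prime ideal is in the spirit of the dynamical method of Coste, Lombardi and Roy \cite{CLR}.

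Several steps adapt classical arguments. Lemma~\ref{lem:size} uses Latyshev's count \cite{Lat} to give a quantitative version of Rowen's theorem on sums of PI one-sided ideals \cite{Row76}. Section~\ref{sec:lin} and Step~1 in the proof of Proposition~\ref{prop:split} follow the lemmas of Amitsur \cite{Ami} and Martindale \cite{Mar} on linear generalized identities. We write them with alternating polynomials, as in the work of Razmyslov and Zubrilin \cite{Zub}.

\section{The size of an element}\label{sec:size}
We begin with two reductions. If \(A\) satisfies a multilinear identity \(f\), then \(A+F1\) satisfies the identity \(f([x_1,x_2],[x_3,x_4],\dots)\). Hence, after doubling \(d\), we may assume that \(R\) is unital, \(1\in A\cap B\), and \(A\), \(B\) satisfy multilinear identities \(f_A\), \(f_B\) of degree \(d\) in which \(x_1\cdots x_d\) has coefficient \(1\).

Next, choose linear projections \(P_A\), \(P_B\) of \(R\) onto \(A\), \(B\) with \(\ker P_A\subseteq B\). All our assumptions are identities of the unital algebra \(R\) with the two extra operations \(P_A\), \(P_B\). We replace \(R\) with the free algebra of countable rank in the variety generated by \((R,P_A,P_B)\). Every element of \(R\) now involves finitely many free generators. The generators not involved in the elements under discussion are called \emph{fresh}. An equality containing fresh generators remains true when they are replaced with arbitrary elements of \(R\).

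We use the following facts from \cite{Lat,Reg}. At most \(k^{2n}\) permutations in \(S_n\) have no decreasing subsequence of length \(k+1\). The codimensions of an algebra with an identity of degree \(d\) satisfy \(c_n\le(d-1)^{2n}\), and \(c_n(A\ot B^{\mathrm{op}})\le c_n(A)c_n(B^{\mathrm{op}})\). In particular, \(A\ot B^{\mathrm{op}}\) has a non-zero multilinear identity of degree \(N\coloneqq3d^4\). We put
\[
\rho\coloneqq N!\,3^N,\qquad \nu\coloneqq2^{5\rho},\qquad H\coloneqq\nu^{\,C_0d^2},
\]
where \(C_0\) is a sufficiently large absolute constant. All constants implied in the \(O\)-notation are absolute and independent of \(C_0\).

\begin{definition}
For \(u\in R\) let \(\delta(u)\) be the least degree \(m\ge0\) of a non-zero multilinear polynomial \(f\) over \(F\) such that
\begin{equation}\label{eq:local}
f(uy_1,\dots,uy_m)\,u=0\quad\text{for all }y_1,\dots,y_m\in R .
\end{equation}
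We put \(\delta(u)=\infty\) if there is no such \(f\). The \emph{size} of \(u\) is
\(\sigma(u)\coloneqq\min\{H,\ \log_2\log_2(\delta(u)+2)\}\).
\end{definition}

The function \(\sigma\) takes finitely many values. We abbreviate the left-hand side of \eqref{eq:local} to \(f(uy)u\). Since \(\rho=2^{O(d^4\log d)}\), Theorem~\ref{thm:A} follows once we show that \(\sigma(1)<H\).

\begin{lemma}\label{lem:size}
For all \(a,b,u,v\in R\) the following statements are true:
\begin{enumerate}
\item \(\sigma(aub)\le\sigma(u)\);
\item \(\sigma(u+v)\le\max\{\sigma(u),\sigma(v)\}+3\);
\item \(\sigma(u)\le\max_{y_i\in R}\sigma(f(uy)u)+k\) for any non-zero multilinear \(f\) of degree \(k\).
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from \(f(aub\,y)\,aub=a\,f(u\,bya)\,u\,b\).

For part 2 it is enough to show that \(\delta(u),\delta(v)\le m\), where \(m\ge1\), implies \(\delta(u+v)\le n\coloneqq64m^2\). Take fresh \(y_1,\dots,y_n\) and consider the words
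\[
w_0y_{\pi(1)}w_1\cdots y_{\pi(n)}w_n,\qquad w_i\in\{u,v\},\ \pi\in S_n .
\]
Suppose \(\pi\) has a decreasing subsequence of length \(2m+1\). Then \(m+1\) of the corresponding letters \(y_i\) are preceded by the same element, say \(u\). Cutting in front of these copies of \(u\), we write the word as \(WV_1\cdots V_muW'\). A relation \eqref{eq:local} of degree \(m\) expresses it as a linear combination of words with permuted blocks \(V_i\). Their permutations are lexicographically smaller than \(\pi\). Therefore the span of all the words has dimension at most \(2^{n+1}(2m)^{2n}<n!\). It follows that the \(n!\) elements \((u+v)y_{\pi(1)}\cdots(u+v)y_{\pi(n)}(u+v)\) are linearly dependent.

For part 3 put \(w\coloneqq f(uy)u\) with fresh \(y_i\), and let \(g(wz)w=0\) with \(\deg g=m\) and fresh \(z_j\). In terms of \(Y_i=uy_i\) and \(Z_j=uz_j\) this reads
\[
g\big(f(Y)Z_1,\dots,f(Y)Z_m\big)f(Y)\,u=0 .
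\]
This equality holds for all \(Y_i,Z_j\in uR\), and the polynomial in front of \(u\) is non-zero. Linearization gives \(\delta(u)<(k+1)(m+1)\), which implies the claim.
\end{proof}

\section{Congruences with central scalars}\label{sec:cong}
From now on we assume that \(\sigma(1)=H\) and aim for a contradiction. In the formulas below every symbol \(*\) stands for an element of \(R\). Stars in different positions of a product are independent.

\begin{definition}\label{def:state}
A \emph{state} consists of an element \(\Omega\in R\), a threshold \(t\ge0\) and pairs \((p_i,q_i)\) of elements of \(R\), \(1\le i\le s\), where \(s\le\nu\). Elements of size at most \(t\) are called \emph{small}. We require for every \(i\) that
\begin{enumerate}
\item[(a)] \(\Omega=a_ip_ib_i\) for some \(a_i,b_i\in R\);
\item[(b)] all elements \(\Omega*(p_iyq_i-q_iyp_i)\), \(y\in R\), are small.
\end{enumerate}
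The \emph{gap} of the state is \(\sigma(\Omega)-t\).
\end{definition}

The initial state has \(\Omega=1\), \(t=0\), \(s=0\), so its gap is \(H\). Given a state, we put
\[
K\coloneqq F[\lambda_1,\dots,\lambda_s],\qquad R_K\coloneqq R\ot K=A_K+B_K .
\]
The variable \(\lambda_i\) plays the role of the fraction \(q_i/p_i\). The \emph{degree} of an element of \(R_K\) is its total degree in the \(\lambda_i\). We only consider elements of degree at most \(\nu\). Each of them involves at most \(2^{\nu^{O(1)}}\) monomials in the \(\lambda_i\).

Let \(h=\sum_jh_j\lambda^j\in R_K\). A multi-index \(e\) is \emph{admissible} for \(h\) if \(\deg_{\lambda_i}h\le e_i\le\nu\) for all \(i\). In this case we clear denominators by setting
\[
M^e_j\coloneqq\prod_{i=1}^s(q_i*)^{j_i}(p_i*)^{e_i-j_i},\qquad h^{[e]}\coloneqq\sum_jM^e_jh_j\in R .
\]
Here the \(|e|=\sum_ie_i\) stars are arbitrary, but they are the same for all \(j\).

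\begin{definition}
We write \(h\equiv0\) if all elements \(\Omega*h^{[e]}\) with \(e=(\nu,\dots,\nu)\) are small. An element \(p\in R_K\) is \emph{regular} if \(\Omega\equiv apb\) for some \(a,b\in R_K\).
\end{definition}

We change a state only by raising \(t\), multiplying \(\Omega\) on the right and adding pairs. These operations preserve congruences and regular elements. A change is \emph{cheap} if it decreases the gap by at most \(\nu^{O(1)}\). For instance, by Lemma~\ref{lem:size} all sums of \(2^{\nu^{O(1)}}\) small elements become small after one cheap increase of \(t\).

\begin{lemma}\label{lem:e}
Let \(e\) and \(e'\) be admissible for \(h\). If all elements \(\Omega*h^{[e']}\) are small, then after a cheap increase of \(t\) all elements \(\Omega*h^{[e]}\) are small.
\end{lemma}
\begin{proof}
Fix \(X=\Omega*h^{[e]}\). By (a), any product \((X*)^{|e'|}X\) has the form
\[
\Omega*M_0^{e'}h^{[e]}=\sum_j\Omega*M_0^{e'}M_j^eh_j .
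\]
By (b), interchanging a factor \(p_i\) with a factor \(q_i\) changes a summand by a small element. So the sum differs from \(\sum_j\Omega*M_j^{e'}M_0^eh_j\) by at most \(2^{\nu^{O(1)}}\) small elements. The latter sum is of the form \(\Omega*h^{[e']}\), because \(M_0^e\) can be absorbed in the last star. It remains to apply parts 2 and 3 of Lemma~\ref{lem:size}, with \(f\) a monomial.
\end{proof}

\begin{lemma}\label{lem:rules}
Each of the following conclusions holds after a cheap increase of \(t\), the amount of which does not depend on the elements involved:
\begin{enumerate}
\item if \(h_i\equiv0\), then \(\sum_ia_ih_ib_i\equiv0\) for any \(a_i,b_i\in R_K\), provided the sum has at most \(2^{\nu^{O(1)}}\) terms;
\item \(q_i\equiv\lambda_ip_i\) and \(h^{[e]}\equiv M^e_0h\);
\item if \(f\ne0\) is multilinear over \(F\), \(\deg f\le\nu\) and \(f(hy)h\equiv0\) for all \(y_i\in R\), then \(h\equiv0\);
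\item if \(p\) is regular and \(pyh\equiv0\) for all \(y\in R\), or \(hyp\equiv0\) for all \(y\in R\), then \(h\equiv0\).
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:e} we may use any admissible \(e\). A left factor from \(R\) is absorbed in the last star of \(\Omega*h^{[e]}\), and a right factor does not increase the size. If we multiply \(h\) by \(\lambda^j\) and replace \(e\) with \(e+j\), then the new factors \(q_i\) are absorbed in the stars. Summation gives part 1. The first congruence of part 2 is condition (b), and the second one follows from it by part 1.

For the remaining parts fix a value \(U=h^{[e]}\equiv Mh\), where \(M\in R\), and put \(X\coloneqq\Omega zU\) with \(z\in R\). We have to bound \(\sigma(X)\).

In part 3 we have \(f(Uy)U\equiv Mf(h\,yM)h\equiv0\). This element lies in \(R\), so we may take \(e=0\) for it. Hence all elements \(f(Xy)X=\Omega z\,f(U\,y\Omega z)\,U\) are small, and Lemma~\ref{lem:size} applies.

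In part 4, the congruences \(pyh\equiv0\) give \(\Omega zU\equiv ap\,bzM\,h\equiv0\). Thus all \(\Omega*X\) are small. Then so are all \(X*X\), and Lemma~\ref{lem:size} applies again. If instead \(hyp\equiv0\) for all \(y\), then \((pyh)*(pyh)\equiv0\), and \(pyh\equiv0\) by part 3.
\end{proof}

We use Lemma~\ref{lem:rules} below without mentioning the increase of \(t\). Since the increase is uniform, a congruence depending on parameters is derived for all their values at once. By part 1, a congruence that is multilinear in parameters from \(R\), \(A\) or \(B\) extends to parameters from \(R_K\), \(A_K\) or \(B_K\).

If a regular element is congruent to \(0\), then \(1\equiv0\) by part 4. This means that \(\Omega\) is small, which is impossible while the gap is positive.

\begin{lemma}\label{lem:adjoin}
Let \(p\) be regular and \(pyq\equiv qyp\) for all \(y\in R\). After a cheap change, which adds one pair to the state, we have \(q\equiv\lambda p\) for the new variable \(\lambda\).
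\end{lemma}
\begin{proof}
Let \(e=(\nu,\dots,\nu)\). There is a value \(\Omega zp^{[e]}\) of size at least \(\sigma(\Omega)-\nu^{O(1)}\). Indeed, otherwise we could raise \(t\) so that \(p\equiv0\), and deduce \(1\equiv0\) with the gap still positive. We replace \(\Omega\) with this value. Let \(P=p^{[e]}\equiv Mp\) and \(Q=q^{[e]}\equiv Mq\) be formed with the chosen stars. Then \(P\) is regular and \(PyQ\equiv QyP\) for all \(y\), so we may add the pair \((P,Q)\). Now
\(Py(q-\lambda p)\equiv(Q-\lambda P)yp\equiv0\), and we cancel \(P\).
\end{proof}

The next lemma describes the only change that is not cheap. For a set \(\mathcal F\subseteq R_K\) we write \(\mathcal F\equiv0\) if all its elements are congruent to \(0\).

\begin{lemma}\label{lem:refine}
Let \(\mathcal F_0,\dots,\mathcal F_m\subseteq R_K\), \(m\le\nu\), where \(\mathcal F_0\) contains a regular element and \(\mathcal F_m\equiv0\). The state can be changed so that, for some \(k<m\), the set \(\mathcal F_k\) contains a regular element and \(\mathcal F_{k+1}\equiv0\). If the old gap is \(\gamma\), the new one is at least \((\gamma-\nu^{O(1)})/\nu\), provided this number is positive.
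\end{lemma}
\begin{proof}
Let \(t_k\) be the maximum of \(t\) and the sizes of all \(\Omega*h^{[e]}\) with \(h\in\mathcal F_k\) and \(e=(\nu,\dots,\nu)\). Then \(t_m=t\), and \(t_0\ge\sigma(\Omega)-\nu^{O(1)}\) as in the preceding proof. Choose \(k\) with \(t_k-t_{k+1}\ge(t_0-t_m)/m\). Take \(t_{k+1}\) as the new threshold and an element \(\Omega*h^{[e]}\), \(h\in\mathcal F_k\), of size \(t_k\) as the new \(\Omega\). This \(h\) is regular by part 2 of Lemma~\ref{lem:rules}.
\end{proof}

An application of Lemma~\ref{lem:refine} is called a \emph{refinement}. To \emph{test} a set \(\mathcal F\) means to refine with respect to \(\{1\},\mathcal F,\{0\}\). After that either \(\mathcal F\equiv0\) or \(\mathcal F\) contains a regular element.

The rest of the proof uses \(O(d^2)\) refinements and \(\nu^{O(1)}\) successive cheap changes; we count them in Section~\ref{sec:proof}. By the choice of \(H\), the gap stays positive throughout. In particular, \emph{no regular element is ever congruent to \(0\)}.

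\section{Linear algebra}\label{sec:lin}
By a \emph{vector} we mean a function \(x\colon T\to R_K\) on some set \(T\). Congruences between vectors are understood pointwise.

\begin{definition}
The \emph{wedge} \(x_1\wedge\dots\wedge x_k\) of vectors on \(T\) is the vector on \(T^k\times R^{k+1}\) with the values
\[
\sum_{\pi\in S_k}\sgn(\pi)\,y_0\,x_{\pi(1)}(\tau_1)\,y_1\cdots x_{\pi(k)}(\tau_k)\,y_k,\qquad \tau_i\in T,\ y_i\in R .
\]
The vectors \(x_1,\dots,x_k\) are \emph{independent} if their wedge has a regular value. A set of vectors has \emph{rank less than \(m\)} if the wedge of any \(m\) of them is congruent to \(0\).
\end{definition}

A wedge is congruent to \(0\) as soon as the wedge of some of its factors is. To see this, group the terms according to the positions of the other factors and absorb those factors in the \(y_i\). Consequently, if two sets have rank less than \(m\), then their sum and difference have rank less than \(2m\). Multiplying all values by a fixed element, on the left or on the right, preserves a bound on the rank.

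\begin{lemma}\label{lem:lin}
Let \(e_1,\dots,e_k\) be independent vectors.
\begin{enumerate}
\item If \(\sum_ie_i(\tau)yh_i\equiv0\) for all \(\tau\in T\) and \(y\in R\), then all \(h_i\equiv0\).
\item The set of vectors \(x\) with \(e_1\wedge\dots\wedge e_k\wedge x\equiv0\) has rank less than \(k+1\).
\item For a given \(x\) in this set we have \(x\equiv\sum_i\mu_ie_i\) after adjoining \(k\) new variables \(\mu_i\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\omega\) be a regular value of \(e_1\wedge\dots\wedge e_k\), and let \(\omega_i(x)\) be the same expression with \(e_i\) replaced by \(x\). It is a sum of terms \(c\,x(\tau)\,c'\), where \(c,c',\tau\) do not depend on \(x\). Moreover, \(\omega_i(e_i)=\omega\) and \(\omega_i(e_j)=0\) for \(j\ne i\).

Under the assumption of part 1 we get \(\omega yh_j=\sum_i\omega_j(e_i)yh_i\equiv0\), and we cancel \(\omega\).

Now let \(e_1\wedge\dots\wedge e_k\wedge x\equiv0\). Expansion along the last position gives
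\begin{equation}\label{eq:cramer}
\omega\,y\,x(\tau)\equiv\sum_i\omega_i(x)\,y\,e_i(\tau)\qquad(y\in R,\ \tau\in T).
\end{equation}
Take \(k+1\) such vectors \(x_0,\dots,x_k\) and multiply their wedge by \((\omega*)^{k+1}\) on the left. Apply \eqref{eq:cramer} to \(x_j\) and the \(j\)-th copy of \(\omega\), for each \(j\). The result is a sum of multiples of wedges of \(k+1\) of the vectors \(e_i\), and these wedges vanish. Cancelling the copies of \(\omega\) proves part 2.

Finally, apply \eqref{eq:cramer} to each term of \(\omega y\omega_j(x)\). We obtain
\[
\omega\,y\,\omega_j(x)\equiv\sum_i\omega_i(x)\,y\,\omega_j(e_i)=\omega_j(x)\,y\,\omega .
\]
By Lemma~\ref{lem:adjoin} we may assume that \(\omega_j(x)\equiv\mu_j\omega\). Part 3 now follows from \eqref{eq:cramer} by cancelling \(\omega\).
\end{proof}

\begin{lemma}\label{lem:basis}
Let \(x_1,\dots,x_m\) be vectors. After one refinement and the adjunction of at most \(m^2\) variables, there is an independent subfamily \((x_i)_{i\in I}\) such that \(x_j\equiv\sum_{i\in I}\mu_{ji}x_i\) for all \(j\), where the \(\mu_{ji}\in K\) have degree at most \(1\).
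\end{lemma}
\begin{proof}
Refine with respect to the sets \(\mathcal F_k\), \(0\le k\le m+1\), of all values of wedges of \(k\) of the given vectors. Then use part 3 of Lemma~\ref{lem:lin}.
\end{proof}

We refer to this operation as \emph{choosing a basis}.

\section{Elementary operators of finite rank}
Fix a regular element \(u\in A_K\). To \(\alpha\in A_K\) we attach the vector
\[
\ol\alpha\colon A\to R_K,\qquad w\mapsto uw\alpha .
\]
We write \(\alpha\sim0\) if \(\ol\alpha\equiv0\). This property is preserved under multiplication by \(A_K\) on either side. We call \(\alpha\) \emph{\(u\)-regular} if \(\ol\alpha\) has a regular value. The rank of a map \(\varphi\colon A\to A_K\) is the rank of the set of vectors \(\ol{\varphi(\alpha)}\), \(\alpha\in A\).

\begin{definition}
A \emph{splitting} of \(u\) is a pair \(u'\in uA_K\), \(c\in A_K\) such that \(u'\) and \(uc\) are regular and \(u'Ac\equiv0\).
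\end{definition}

A splitting records a failure of primeness. Let \(uw\alpha\) and \(uw'\alpha'\) be regular. Test the set of all values of the vectors \(\ol{\alpha z\alpha'}\), \(z\in A\). If it is congruent to \(0\), then \((uw\alpha,\,w'\alpha')\) is a splitting. Therefore, after one refinement,
\begin{equation}\label{eq:prime}
\alpha,\alpha'\text{ are \(u\)-regular}\ \Longrightarrow\ \alpha z\alpha'\text{ is \(u\)-regular for some \(z\in A\), or \(u\) has a splitting.}
\end{equation}

\begin{lemma}\label{lem:chain}
There is no sequence \(u_0,\dots,u_{d+1}\) in which every \(u_i\), \(i\le d\), has a splitting \((u_{i+1},c_i)\).
\end{lemma}
\begin{proof}
In such a sequence \(u_iAc_j\equiv0\) for \(j<i\). For \(y_1,\dots,y_d\in R\) put \(x_j\coloneqq c_jy_ju_{j-1}\), and write \(x_j=a_j+b_j\) with \(a_j\in A_K\), \(b_j\in B_K\). We expand
\[
0=u_d\,f_B(x_d-a_d,\dots,x_1-a_1)\,c_0 .
\]
In each term, every \(u_i\) is followed by a possibly empty product of the \(a_k\) and then by some \(c_j\). The term is congruent to \(0\) unless \(j\ge i\) in all these places. This forces the first of the factors \(x_j\) to be \(x_d\), the next one to be \(x_{d-1}\), and so on. Only one term remains:
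\[
(u_dc_d)\,y_d\,(u_{d-1}c_{d-1})\cdots y_1\,(u_0c_0)\equiv0\quad\text{for all }y_j\in R .
\]
Cancelling the regular elements \(u_ic_i\) gives \(1\equiv0\), a contradiction.
\end{proof}

In the next lemma elements of \(R_K\) are regarded as vectors on a one-point set.

\begin{lemma}\label{lem:row}
If \(h\in R_K\) is regular and the set \(hA\) has rank less than \(M\), then \(d+1\) refinements lead to a contradiction.
\end{lemma}
\begin{proof}
Let \(x_i=a_i+b_i\in R_Kh\), \(1\le i\le d\), with \(a_i\in A_K\) and \(b_i\in B_K\). If all \(ha_i\equiv0\), then
\begin{equation}\label{eq:good}
hf_B(x_1,\dots,x_d)\equiv hf_B(x_1-a_1,\dots,x_d-a_d)=0 .
\end{equation}
Indeed, in every term containing some \(a_i\), the leftmost such factor is immediately preceded by \(h\).

Put \(L\coloneqq dM\) and consider the non-zero multilinear polynomial
\[
G\coloneqq\sum_{\pi_1,\dots,\pi_d\in S_L}\sgn(\pi_1\cdots\pi_d)\prod_{l=1}^Lf_B\big(x_{1,\pi_1(l)},\dots,x_{d,\pi_d(l)}\big).
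\]
It is alternating in each group \(x_{i,1},\dots,x_{i,L}\). Test the set of all elements \(G(hy)h=hG(yh)\). By part 3 of Lemma~\ref{lem:rules} it is not congruent to \(0\). Hence \(hG(x)\) is regular for some \(x_{i,l}=a_{i,l}+b_{i,l}\in Rh\).

For each \(i\) choose a basis of \(ha_{i,1},\dots,ha_{i,L}\). It has fewer than \(M\) elements. Subtracting from the other \(x_{i,l}\) suitable \(K\)-linear combinations of the chosen ones does not change \(G(x)\). So we may assume that in each group \(ha_{i,l}\equiv0\) with fewer than \(M\) exceptions. There are fewer than \(L\) exceptions in total. Thus every product in \(G\) has a factor \(f_B\) with no exceptional argument. This factor is immediately preceded by \(h\), and \eqref{eq:good} gives \(hG(x)\equiv0\), a contradiction.
\end{proof}

\begin{proposition}\label{prop:split}
Let \(\varphi(\alpha)=\sum_{s=1}^{\rho}a_s\alpha a'_s\), where \(a_s\in A_K\) have degree at most \(1\) and \(a'_s\in A\). Assume that \(\varphi\) has rank less than \(\rho+1\) and takes a \(u\)-regular value. Then after \(O(d)\) refinements \(u\) has a splitting \((u',c)\) with \(\deg u'\le\deg u+2d+2\) and \(\deg c\le2\).
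\end{proposition}
\begin{proof}
We apply \eqref{eq:prime} several times, always with \(\deg\alpha\le2d+2\) and \(\deg\alpha'\le2\). Suppose that none of these applications gives a splitting. We derive a contradiction.

\emph{Step 1: reduction to a single term.} Let \(\chi(\alpha)=\sum_sa_s\alpha e_s\) be an operator with \(e_s\in A\), let \(q\) be one of the \(e_s\) and \(z\in A\). The operator
\begin{equation}\label{eq:shorten}
\alpha\mapsto\chi(\alpha qz)-\chi(\alpha)zq=\sum_sa_s\alpha\,(qze_s-e_szq)
\end{equation}
has one term less. Put \(\mathcal O_0\coloneqq\{\varphi\}\), and let \(\mathcal O_{j+1}\) consist of all operators \eqref{eq:shorten} with \(\chi\in\mathcal O_j\). Then \(\mathcal O_\rho=\{0\}\). Each passage to \eqref{eq:shorten} at most doubles the bound on the rank. So all these operators have rank less than \(m\coloneqq2^\rho(\rho+1)\).

Refine with respect to the sets of values of \(\ol{\chi(\alpha)}\), where \(\chi\in\mathcal O_j\) and \(\alpha\in A\). We get an operator \(\chi\) with a \(u\)-regular value \(p=\chi(\alpha_0)\), such that all expressions \eqref{eq:shorten} are \(\sim0\). Its coefficients \(e_s\) cannot all be \(\sim0\). After a test one of them, say \(q\), is \(u\)-regular. Since \(pzq\sim\chi(\alpha_0qz)\) for all \(z\in A\), the map \(z\mapsto pzq\) has rank less than \(m\).

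\emph{Step 2: a triangular system.} Put \(M\coloneqq dm\) and test the set of values of all wedges of \(M\) vectors \(\ol{pz}\), \(z\in A\). If it is congruent to \(0\), then Lemma~\ref{lem:row}, applied to a regular element \(h=uwp\), gives a contradiction. So there are independent vectors \(\ol{pz_1},\dots,\ol{pz_M}\).

We construct \(x_0,\dots,x_d\in pA_K\) of degree at most \(2\) and \(x'_0,\dots,x'_d\in Aq\) such that
\begin{equation}\label{eq:triangular}
x_ix'_i\text{ is \(u\)-regular},\qquad x_ix'_j\sim0\ \text{ for }j<i .
\end{equation}
Once a \(u\)-regular \(x_i\) is found, \eqref{eq:prime} provides \(x'_i\). We start with \(x_0\coloneqq p\).

Let \(1\le i\le d\). For \(1\le l\le M\) define a vector on \(\{0,\dots,i-1\}\times A\) by
\[
X_l(j,w)\coloneqq uw\,pz_lx'_j .
\]
In any value of \(X_1\wedge\dots\wedge X_M\) at least \(m\) of the \(M\) positions carry the same index \(j\). Expanding along \(m\) such positions and using Step 1, we see that the value is congruent to \(0\). Hence, after choosing a basis, we have \(X_l\equiv\sum_{k\ne l}\mu_kX_k\) for some \(l\). The element
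\[
x_i\coloneqq p\Big(z_l-\sum_{k\ne l}\mu_kz_k\Big)
\]
satisfies \(x_ix'_j\sim0\) for \(j<i\). The relation \(x_i\sim0\) would contradict the independence of the vectors \(\ol{pz_k}\). So \(x_i\) is \(u\)-regular after a test.

\emph{Step 3: the identity of \(A\).} By \eqref{eq:prime} there are \(w_1,\dots,w_d\in A\) for which
\[
\xi\coloneqq(x_0x'_0)\,w_1\,(x_1x'_1)\cdots w_d\,(x_dx'_d)
\]
is \(u\)-regular. Put \(\alpha_i\coloneqq x'_{i-1}w_ix_i\in A_K\). By \eqref{eq:triangular} we have \(\alpha_i\alpha_j\sim0\) for \(j<i\). Therefore
\[
0=x_0\,f_A(\alpha_1,\dots,\alpha_d)\,x'_d\sim x_0\alpha_1\cdots\alpha_dx'_d=\xi,
\]
which is the desired contradiction.
\end{proof}

The rules used in this section are unchanged when the order of multiplication is reversed. Hence all its results have mirror versions, with the roles of \(A\) and \(B\) exchanged. They concern a regular element \(v\in B_K\) and the vectors \(\ol\beta\colon w\mapsto\beta wv\) on \(B\).

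\section{Proofs of the main results}\label{sec:proof}
The algebra \(\Lambda\coloneqq A\ot B^{\mathrm{op}}\) acts on \(R\) by \((\alpha\ot\beta)\cdot y=\alpha y\beta\). Let \(\mathcal R\subseteq\Lambda\) be the set of all tensors \eqref{eq:r}, where \(\alpha,a\in A\) and \(\beta,b\in B\). Then \(r\cdot1=0\) for every \(r\in\mathcal R\).

Let \(g_N\) be a multilinear identity of \(\Lambda\) in which \(x_1\cdots x_N\) has coefficient \(1\). We define multilinear polynomials \(g_{N-1},\dots,g_0=1\) by
\[
g_{k+1}=g_k\,x_{k+1}+(\text{monomials that do not end in }x_{k+1}).
\]

\begin{proposition}\label{prop:round}
Let \(u\in A_K\) and \(v\in B_K\) be regular. After \(O(d)\) refinements one of them has a splitting, with the degree bounds of Proposition~\ref{prop:split}.
\end{proposition}
\begin{proof}
Consider the sets
\[
\mathcal F_k\coloneqq\{\,uw\,\big(g_k(r_1,\dots,r_k)\cdot z\big)\,w'v\mid r_i\in\mathcal R,\ z\in R,\ w\in A,\ w'\in B\,\},\qquad 0\le k\le N .
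\]
We have \(\mathcal F_N=\{0\}\). The set \(\mathcal F_0=uRv\) cannot be congruent to \(0\), so it contains a regular element after a test. After one more refinement, there is \(k\) such that \(\mathcal F_{k+1}\equiv0\) and some element
\[
\zeta=uw_0\,\big(g_k(r_1,\dots,r_k)\cdot z\big)\,w_0'v
\]
is regular. We fix these \(r_i\) and put \(\Phi(x)\coloneqq g_{k+1}(r_1,\dots,r_k,x)\) for \(x\in\Lambda\). Each \(r_i\) has three terms. Hence, allowing zero summands,
\[
\Phi=\sum_{s=1}^{\rho}\varphi_s\ot\psi_s,\qquad\varphi_s(\alpha)=a_s\alpha a'_s,\quad\psi_s(\beta)=b_s\beta b'_s,
\]
with \(a_s,a'_s\in A\) and \(b_s,b_s'\in B\). Write \(z=z_A+z_B\), where \(z_A\in A\), \(z_B\in B\). Since \(r_i\cdot1=0\), the definition of \(g_k\) gives
\begin{equation}\label{eq:zeta}
\zeta=uw_0\,\big(\Phi(z_A\ot1+1\ot z_B)\cdot1\big)\,w_0'v .
\end{equation}

Let \(\alpha\in A\), \(\beta\in B\) and \(\alpha\beta=a+b\). Substitute the tensor \eqref{eq:r} into \(\Phi\) and use \(\mathcal F_{k+1}\equiv0\). For all \(y\in R\), \(w\in A\) and \(w'\in B\) we obtain
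\begin{equation}\label{eq:three}
\sum_s\ol{\varphi_s(\alpha)}(w)\,y\,\ol{\psi_s(\beta)}(w')\equiv
\sum_s\ol{\varphi_s(a)}(w)\,y\,\ol{\psi_s(1)}(w')+\sum_s\ol{\varphi_s(1)}(w)\,y\,\ol{\psi_s(b)}(w') .
\end{equation}
We have no control over \(a\) and \(b\). However, each term on the right contains one of finitely many fixed vectors, and these can be removed by taking wedges. Choose bases of the families \(\ol{\varphi_s(1)}\) and \(\ol{\psi_s(1)}\), and let \(E\) and \(E'\) be the wedges of these bases. For maps \(\varphi\colon A\to A_K\) and \(\psi\colon B\to B_K\) put
\[
\widetilde\varphi\coloneqq E\wedge\ol{\varphi(\alpha)},\qquad\widetilde\psi\coloneqq E'\wedge\ol{\psi(\beta)} .
\]
We regard each of them as a single vector, counting \(\alpha\), respectively \(\beta\), among its arguments. Taking a wedge with \(E\) or \(E'\) amounts to a sum of left and right multiplications, so we may apply these operations to the two factors in \eqref{eq:three}. Since \(E\wedge\ol{\varphi_s(1)}\equiv0\) and \(E'\wedge\ol{\psi_s(1)}\equiv0\), we get
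\[
\sum_s\widetilde\varphi_s(\tau)\,y\,\widetilde\psi_s(\tau')\equiv0
\]
for all \(y\in R\) and all arguments \(\tau,\tau'\).

Choose a basis \((\widetilde\varphi_i)_{i\in I}\) of the vectors \(\widetilde\varphi_s\), so that \(\widetilde\varphi_s\equiv\sum_{i\in I}\mu_{si}\widetilde\varphi_i\). Define
\[
\varphi'_s\coloneqq\varphi_s-\sum_{i\in I}\mu_{si}\varphi_i,\qquad\psi'_i\coloneqq\sum_s\mu_{si}\psi_s .
\]
Then \(\widetilde{\varphi'_s}\equiv0\) by construction, and \(\widetilde{\psi'_i}\equiv0\) by part 1 of Lemma~\ref{lem:lin}. By part 2 of the same lemma, all the maps \(\varphi'_s\) and \(\psi'_i\) have rank less than \(\rho+1\). Furthermore,
\[
\Phi=\sum_s\varphi'_s\ot\psi_s+\sum_{i\in I}\varphi_i\ot\psi'_i .
\]
Test the set of all values of the vectors \(\ol{\varphi'_s(\alpha)}\) and \(\ol{\psi'_i(\beta)}\). If it were congruent to \(0\), then \eqref{eq:zeta} would give \(\zeta\equiv0\). So some \(\varphi'_s\) takes a \(u\)-regular value, or some \(\psi'_i\) takes a \(v\)-regular value. Proposition~\ref{prop:split} or its mirror version completes the proof.
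\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Assume that \(\sigma(1)=H\), and start from the initial state with \(u=v=1\). Apply Proposition~\ref{prop:round}, replace \(u\) or \(v\) with the first member of its splitting, and repeat. After \(2d+1\) rounds one of the two elements has been replaced at least \(d+1\) times. Congruences and regular elements persist from round to round. This contradicts Lemma~\ref{lem:chain} or its mirror version.

It remains to check that the argument stays within the limits set in Section~\ref{sec:cong}.
\begin{itemize}
\item The numbers \(m\), \(M\), \(L\) and \(\deg G=dL\) are at most \(d^32^\rho(\rho+1)\le2^{2\rho}\). The same bound holds for the number of factors in every wedge. Hence every refinement involves at most \(\nu\) sets, and every sum has at most \(2^{\nu^{O(1)}}\) terms.
\item A round adjoins at most \(3\rho^2+dM^2+dL^2\) variables. Their total number is less than \(\nu=2^{5\rho}\).
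\item The degrees of \(u\) and \(v\) never exceed \((2d+1)(2d+2)\). The other elements are sums of products of at most \(2^{3\rho}\) factors, each of degree at most \(10d^2\). So all degrees are less than \(\nu\).
\item A round consists of \(O(d)\) refinements and \(\nu^{O(1)}\) successive cheap changes.
\end{itemize}
Thus the gap is always at least \(H\nu^{-O(d^2)}-\nu^{O(1)}\). This is positive if the constant \(C_0\) is large enough, so the contradiction is valid.

We conclude that \(\sigma(1)<H\). In other words, \(R\) satisfies a non-zero multilinear identity of degree less than \(2^{2^H}\). Since \(H=2^{5C_0d^2\rho}\) and \(\rho=2^{O(d^4\log d)}\), this is the stated bound. The doubling of \(d\) in Section~\ref{sec:size} only affects the constant \(C\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
We may assume that \(R\) is prime. It is a PI-algebra by Theorem~\ref{thm:A}. By Posner's theorem \cite{Row80}, it embeds in a matrix algebra \(M_n(\Bbbk)\) over an algebraically closed field \(\Bbbk\) and spans it. Hence \(M_n(\Bbbk)=\Bbbk A+\Bbbk B\).

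Let \(0=V_0\subset\dots\subset V_\ell=\Bbbk^n\) be a maximal chain of \(A\)-invariant subspaces. By Burnside's theorem, \(\Bbbk A\) acts on a factor of dimension \(k\ge2\) as the full matrix algebra, which has no identity of degree less than \(2k\). So all factors have dimension at most \(d_1/2\).

Suppose that \(\ell>d_2\). For \(0\le i\le d_2\) choose a column \(c_i\in V_{i+1}\) and a row \(u_i\) with \(u_iV_i=0\) and \(u_ic_i=1\). Write \(c_ju_{j-1}=a_j+b_j\), where \(a_j\in\Bbbk A\) and \(b_j\in\Bbbk B\). Let \(f\) be a multilinear identity of \(B\) in which \(x_1\cdots x_{d_2}\) has coefficient \(1\). The computation in the proof of Lemma~\ref{lem:chain} gives
\[
0=u_{d_2}\,f(b_{d_2},\dots,b_1)\,c_0=1 .
\]
Therefore \(\ell\le d_2\) and \(2n\le d_1d_2\). By the Amitsur--Levitzki theorem \cite{Row80}, \(M_n(\Bbbk)\) satisfies the standard identity of every degree at least \(2n\).
\end{proof}

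\end{document}
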